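\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A Direct Proof for Optimal Search and Discovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the search and discovery problem of \citet{Greminger2022}, a consumer has to discover a product before inspecting it, and inspect it before buying it. Choosing the action with the largest myopic reservation value is known to be optimal. I derive this result from one pathwise inequality, summed over the periods of search. The proof uses no index theorem, no recursively defined index and no backward induction, and it treats finite and infinite markets together. It also delivers the consumer's expected payoff and eventual purchase.
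\end{abstract}

\section{Introduction}

A consumer can examine a product only after learning that it exists. \citet{Greminger2022} adds this constraint to the search model of \citet{Weitzman1979}. His main theorem states that buying, inspecting and discovering each have a myopic reservation value, and that always taking the action with the largest value is optimal. The rule is elementary, but it was obtained from the index theorem for branching bandits. This paper gives a proof that is as elementary as the rule.

Take a traveler who books a hotel from a list. Scrolling shows the prices of a few more hotels, and clicking on a hotel shows its other features. A hotel far down the list is three actions away from being booked, and each of these actions has a reservation value. Give every hotel a \emph{score}, equal to the smallest reservation value among the actions it still requires. The traveler does not know all the scores, but an analyst can follow the best one as search proceeds.

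The proof consists of two observations about the best score. First, it lies between the best utility in hand and the largest available reservation value. Second, an inspection or discovery raises it in expectation by at most the cost of that action, with equality if the action has the largest reservation value. Hence no policy earns more than the expected best score at the outset, and the reservation value policy earns exactly this amount.

The argument covers the theorem in full. It allows for any batch size, dependence between the two valuations of a product, unbounded valuations, and a finite, random or infinite number of products. With a few more lines it shows that no other policy is optimal, extends to deteriorating discoveries, and identifies the product that is bought.

Section~\ref{sec:lit} reviews earlier proofs and Section~\ref{sec:model} sets out the model. Section~\ref{sec:policy} states the theorem and discusses its scope. Section~\ref{sec:purchase} turns to purchases and payoffs, and Section~\ref{sec:conclusion} concludes. All proofs are in the appendix. The complete proof of the main theorem is Appendix~\ref{app:main}.

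\section{Related Literature}\label{sec:lit}

The model and both theorems below are due to \citet{Greminger2022}. He proves the first in two stages. A theorem of \citet{Keller2003} on branching bandits \citep[see also][]{Weiss1988} supplies an optimal index policy and a product formula for its value. A monotonicity argument then reduces the index of discovery to its myopic counterpart. \citet{Fershtman2025} independently prove a general index theorem for expanding sets of alternatives and obtain a similar reduction from it.

The closest direct arguments use capped values. \citet{Kleinberg2016}, \citet{Armstrong2017} and \citet{Choi2018} cap each utility at its reservation value and rewrite the inspection cost as the expected excess over the cap, an idea related to the prevailing charges of \citet{Weber1992}. I borrow both devices. \citet{Bowers2024} develop them for nested boxes, and \citet{Zhang2026} for trees.\footnote{\citet{Boodaghians2020} also derive a threshold policy under tree constraints. \citet{Choi2026} gives a new proof of Weitzman's rule by induction and a comparison of regrets.} Zhang defines indices recursively from the leaves of a known tree and proves three lemmas: each policy's payoff has an upper bound, the index policy attains its own bound, and it has the largest bound. To reach Greminger's theorem this way, one must also accommodate a tree of random or infinite depth and show that the recursive index equals the myopic one. Here the caps are the myopic values from the start, and one inequality with its equality case does the work of all three lemmas.

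Updating capped values during search also has precedents. \citet{Scully2024} use a submartingale built from such values to bound the optimal cost under nonobligatory inspection. For a fixed set of alternatives, the expected best score is the value function of \citet{Whittle1980} in undiscounted form \citep[see][]{Scully2025}. Bounding a policy path by path, after a penalty with mean zero, is the approach of \citet{Brown2010}. What this paper adds is the pair of inequalities \eqref{eq:sandwich} and \eqref{eq:step}, which treat inspection and discovery as the same operation. None of the results cited in this section is used in the proofs.

\section{The Search and Discovery Problem}\label{sec:model}

A risk-neutral consumer buys one product. Product $j$ gives utility $u_j=x_j+y_j$. In period $t=0,1,\dots$, he knows $u_j$ for the products in a consideration set $C_t$, and only $x_j$ for those in an awareness set $S_t$. The initial sets are finite and disjoint, and $C_0$ contains an outside option with utility $u_0$. Write $J_0=C_0\cup S_0$.

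The remaining products come in batches $J_1,J_2,\dots$ of $n_d$ products each. The number of batches $N\le\infty$ is independent of the valuations, and the consumer always knows whether another batch is left. In \citet{Greminger2022}, each discovery is the last with probability $q\in[0,1]$, so $N$ is geometric or infinite. Any other distribution is allowed here.

In each period the consumer takes one of three kinds of action:
\begin{enumerate}
\item Buy some $j\in C_t$, which ends search.
\item Inspect some $j\in S_t$ at cost $c_s>0$. This reveals $y_j$ and moves $j$ to the consideration set.
\item Discover the next batch, if there is one, at cost $c_d>0$. This reveals $x_j$ for its products and adds them to the awareness set.
\end{enumerate}

Valuations are independent across products. Outside $J_0$, the pairs $(x_j,y_j)$ are copies of $(X,Y)$. For $j\in S_0$, $y_j$ has the conditional distribution of $Y$ given $X=x_j$. I assume that each conditional distribution of $Y$ has a finite mean and that $\E(X+Y)^+<\infty$, where $a^+=\max\{a,0\}$.\footnote{The original model also assumes finite variances, which are not needed. If $\E(X+Y)^+=\infty$, the discovery value defined below does not exist.}

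\subsection{The Consumer's Objective}

A policy $\pi$ chooses actions as a function of the history, possibly at random. Let $T$ be the period of purchase, $u^*$ the utility of the product bought, $c_t$ the cost paid in period $t<T$, and $K=\sum_{t<T}c_t$. The consumer maximizes
\[
V(\pi)=\E[u^*-K].
\]
As usual, a policy with $\E K=\infty$ is assigned the value $-\infty$. Appendix~\ref{app:infinite} confirms that this convention discards no policy with an expected payoff above $-\infty$.

\section{Optimal Policy}\label{sec:policy}

The \emph{purchase value} of product $j$ is $u_j$. Its \emph{search value} $z_j^s$ solves
\begin{equation}\label{eq:zs}
\E\bigl[(u_j-z_j^s)^+\mid x_j\bigr]=c_s.
\end{equation}
The \emph{discovery value} is defined through a reduced problem. Let $V_1(\boldsymbol{x},z)$ be the optimal payoff of a consumer who has an outside option $z$, is aware of one batch with partial valuations $\boldsymbol{x}$, and cannot discover. The discovery value $z^d$ is the root of
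\begin{equation}\label{eq:Qd}
Q_d(z)=\E\bigl[V_1(\boldsymbol{X},z)\bigr]-z-c_d.
\end{equation}

This value has a second description that mirrors \eqref{eq:zs}. Let $\tilde w_j=\min\{z_j^s,u_j\}$ and $M_r=\max_{j\in J_r}\tilde w_j$ for $r\ge1$. The proof below shows that $z^d$ is also the solution of\footnote{Equations \eqref{eq:zs} and \eqref{eq:zd} have unique solutions. If $\E v^+<\infty$, then $\E(v-z)^+$ is continuous in $z$, falls from $\infty$ to $0$, and falls strictly while it is positive.}
\begin{equation}\label{eq:zd}
\E(M_r-z^d)^+=c_d.
\end{equation}

\begin{theorem}[\citealp{Greminger2022}]\label{thm:main}
Let $\tilde z^b(t)=\max_{j\in C_t}u_j$ and $\tilde z^s(t)=\max_{j\in S_t}z_j^s$. Let $\bar z_t=\max\{\tilde z^b(t),\tilde z^s(t),z^d\}$, omitting actions that are unavailable. Every policy that obeys the following rules, with ties broken in any way, is optimal.
\begin{itemize}
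\item \textsc{Stopping rule}: Buy $j\in C_t$ if $u_j=\bar z_t$.
\item \textsc{Inspection rule}: Inspect $j\in S_t$ if $z_j^s=\bar z_t$.
\item \textsc{Discovery rule}: Discover if $z^d=\bar z_t$.
\end{itemize}
\end{theorem}

The proof follows the best score $W_t$ described in the introduction. An inspection or discovery with reservation value $z$ removes the cap $z$ from the scores of the products it reaches. If the best of their new scores is $v$, then $W_t$ rises by $(v-W_t)^+$. This is at most $(v-z)^+$, whose mean is the cost of the action. It falls short of $(v-z)^+$ only if another product already scores above $z$, and this cannot happen when $z$ is the largest reservation value.

The same inequality shows that the rules are necessary.

\begin{proposition}\label{prop:converse}
A policy that violates the rules of Theorem~\ref{thm:main} with positive probability is not optimal.
\end{proposition}

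\subsection{Monotonicity and Extensions}

Greminger also considers discoveries that deteriorate during search. To cover these, let the batches remain independent but differ in the distribution of valuations, in the discovery cost $c_{d,r}$, and in size. The size may be random and is at most $n_d$. Let $z_r^d$ solve $\E(M_r-z_r^d)^+=c_{d,r}$.

\begin{proposition}\label{prop:monotone}
Suppose that (i) $z_1^d\ge z_2^d\ge\cdots$, and (ii) $\sup_r\E(M_r-L)^+<\inf_r c_{d,r}$ for some $L$. Then Theorem~\ref{thm:main} holds with $z^d$ replaced by the discovery value of the next batch.
\end{proposition}

Condition (ii) serves only to keep expected costs finite. Both conditions hold if $\E M_1^+<\infty$, the $M_r$ weakly decrease in first-order stochastic dominance, and the costs weakly increase. One example is a list on which $X$ falls in distribution and $Y$ is independent of $X$. Another is a sequence of shrinking batches, such as a known market with a short last batch.

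\subsection{Limitations}

Theorem~\ref{thm:main} concerns undiscounted payoffs and fixed beliefs, and so does the proof. I do not address discounting or learning. Condition (i) also has a definite role. If a later batch has a higher discovery value than the next one, the score of an undiscovered product can exceed every available reservation value, and the upper bound need not be attained.

\section{Eventual Purchases and the Consumer's Payoff}\label{sec:purchase}

The scores also give the eventual purchase theorem and the payoff formula of \citet{Greminger2022}. Set $\tilde w_j=u_j$ for $j\in C_0$. Let $H$ be the first $r\in\{0,1,\dots\}$ with $r\le N$ such that $J_r$ contains a product with $\tilde w_j\ge z^d$, and let $H=N$ if there is none.

\begin{theorem}[\citealp{Greminger2022}]\label{thm:purchase}
Suppose the consumer obeys the rules and breaks ties against discovery. Then he makes $H$ discoveries and buys a product with the largest $\tilde w_j$ in $J_0\cup\dots\cup J_H$. His expected payoff is $\E[\sup_j\hat w_j]$, where $\hat w_j=\tilde w_j$ for $j\in J_0$ and $\hat w_j=\min\{z^d,\tilde w_j\}$ otherwise.
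\end{theorem}

The purchase therefore follows a predetermined ranking. Products with $\tilde w_j\ge z^d$ come first, ordered by position and then by $\tilde w_j$. The others follow in order of $\tilde w_j$. This is the ranking that Greminger's effective values are designed to express.

\section{Conclusion}\label{sec:conclusion}

Inspection and discovery both remove a cap from the scores of some products, at a cost equal to the expected excess over that cap. The largest cap can be removed without loss. Summing this fact over periods solves the search and discovery problem, and the myopic discovery value suffices because no later discovery carries a higher cap than the next one.

\appendix
\section*{Appendix}

\section{Proofs of Theorems and Propositions}

\subsection{Theorem \ref{thm:main}}\label{app:main}

\begin{proof}
Until Step 4, let $z^d$ denote the solution of \eqref{eq:zd}. Fix any policy, and let $z_t$ be the reservation value of the action it takes in period $t$. Define
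\[
w_j(t)=\begin{cases}
u_j & \text{if } j\in C_t,\\
\min\{z_j^s,u_j\} & \text{if } j\in S_t,\\
\min\{z^d,z_j^s,u_j\} & \text{if $j$ is undiscovered,}
\end{cases}
\qquad\qquad W_t=\sup_j w_j(t).
\]
Each $w_j(t)$ is at most the reservation value of an available action, namely buying $j$, inspecting $j$, or discovering. Hence
\begin{equation}\label{eq:sandwich}
\tilde z^b(t)\le W_t\le\bar z_t.
\end{equation}
In particular $W_0$ is bounded, and it does not depend on the policy.

\medskip\noindent\emph{Step 1: One period.}
For $t<T$, define the \emph{prize} $v_t$ as $u_j$ if the consumer inspects $j$, and as $M_r$ if he discovers $J_r$. The action deletes $z_t$ from the minimum for the products it reaches and changes no other score. The best score among those products thus moves from $\min\{z_t,v_t\}$ to $v_t$. So $W_t\ge\min\{z_t,v_t\}$ and $W_{t+1}=\max\{W_t,v_t\}$, and therefore
\begin{equation}\label{eq:step}
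W_{t+1}-W_t=(v_t-W_t)^+\le(v_t-z_t)^+,\qquad\text{with equality if } z_t=\bar z_t.
\end{equation}
The inequality holds because $W_t\ge v_t$ or $W_t\ge z_t$. If $z_t=\bar z_t$, then $W_t\le z_t$ by \eqref{eq:sandwich}, which gives the reverse inequality.

\medskip\noindent\emph{Step 2: Summing over periods.}
Suppose $\E K<\infty$, so that $T$ is finite almost surely. By \eqref{eq:sandwich} and \eqref{eq:step},
\begin{equation}\label{eq:sum}
u^*\le W_T\le W_0+\sum_{t<T}(v_t-z_t)^+.
\end{equation}
Under the rules both inequalities are equalities, the first because $u^*=\bar z_T\ge W_T$.

By independence, the history reveals nothing about the next batch, and nothing about $y_j$ for $j\in S_t$ beyond $x_j$. By \eqref{eq:zs} and \eqref{eq:zd}, the conditional mean of $(v_t-z_t)^+$, given the history and the action chosen in $t$, is therefore $c_t$. The terms are nonnegative, so the sum in \eqref{eq:sum} has mean $\E K$. It follows that
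\begin{equation}\label{eq:value}
V(\pi)\le\E W_0,\qquad\text{with equality under the rules.}
\end{equation}

\medskip\noindent\emph{Step 3: The rules have finite expected cost.}
Once a batch with $M_r>z^d$ is discovered, $\bar z_t\ge W_t\ge M_r>z^d$ in every later period, so the rules never discover again. The $M_r$ are i.i.d., and $\Prob(M_r>z^d)>0$ because $c_d>0$. The number $R$ of discoveries thus has a finite mean, and so does $K\le c_dR+c_s(|S_0|+n_dR)$. By \eqref{eq:value}, the rules are optimal.

\medskip\noindent\emph{Step 4: The two descriptions of $z^d$ agree.}
The reduced problem in \eqref{eq:Qd} has no discovery, so $z^d$ plays no part in it. Applying \eqref{eq:value} to that problem gives $V_1(\boldsymbol{x},z)=\E[\max\{z,M_1\}\mid\boldsymbol{x}]$. Hence $Q_d(z)=\E(M_1-z)^+-c_d$, whose only root is the solution of \eqref{eq:zd}.
\end{proof}

\subsection{Proposition \ref{prop:converse}}

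\begin{proof}
We may assume $\E K<\infty$. Condition on a history and a chosen action with $z_t<\bar z_t$, and take an available action with reservation value $\bar z_t$. If that action is a purchase, then $W_t=\bar z_t$. Otherwise its prize exceeds $\bar z_t$ with positive probability, because its cost is positive, and on that event again $W_t=\bar z_t$.

If the chosen action is a purchase, then $u^*=z_t<W_T$ with positive probability. If not, its prize $v_t$ exceeds $z_t$ with positive probability, independently of the prize of the other action. When $v_t>z_t$ and $W_t>z_t$, the inequality in \eqref{eq:step} is strict. In either case one of the inequalities in \eqref{eq:sum} is strict with positive probability, so $V(\pi)<\E W_0$.
\end{proof}

\subsection{Proposition \ref{prop:monotone}}

\begin{proof}
In the score of an undiscovered product in $J_r$, replace $z^d$ by $z_r^d$. By (i), this is at most the value of the discovery currently available, so \eqref{eq:sandwich} holds. Steps 1, 2 and 4 are unchanged.

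For Step 3, increase $L$ if necessary so that $L>u_0$. The rules discover $J_r$ only if $z_r^d\ge u_0$, and in that case
\[
c_{d,r}=\E(M_r-z_r^d)^+\le\E(M_r-L)^++(L-u_0)\,\Prob(M_r>z_r^d).
\]
By (ii), over all such batches $c_{d,r}$ is bounded above and $\Prob(M_r>z_r^d)$ is bounded away from zero. By (i), a batch with $M_r>z_r^d$ still ends discovery. Hence $\E K<\infty$ as before.
\end{proof}

\subsection{Theorem \ref{thm:purchase}}

\begin{proof}
The payoff is \eqref{eq:value}, because $\hat w_j=w_j(0)$. Let $R$ be the number of discoveries and $j$ the product bought.

Whenever the consumer discovers, every known product $k$ satisfies $\tilde w_k\le\max\{\tilde z^b(t),\tilde z^s(t)\}<z^d$. Hence $R\le H$. If $R=N$, this gives $R=H$. If $R<N$, discovery was always available, so each action taken on $j$ had a reservation value of at least $z^d$. Then $\tilde w_j\ge z^d$, so $H\le R$ and again $R=H$.

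Now let $k$ be any product known at $T$. If $\tilde w_j=u_j$, then $\tilde w_j=W_T\ge\tilde w_k$. Otherwise $j$ was inspected in some period $t$ and $u_j>z_j^s=\bar z_t$, so it was bought in period $t+1$. Then $k$ was already known in $t$, and $\tilde w_j=\bar z_t\ge W_t\ge\tilde w_k$.
\end{proof}

\section{Policies with Infinite Expected Cost}\label{app:infinite}

This appendix only justifies the convention in Section~\ref{sec:model}. Give a consumer who never buys the realized payoff $-\infty$, and write $a^-=(-a)^+$. I show that $\E(u^*-K)^-<\infty$ implies $\E K<\infty$. A policy with infinite expected cost therefore has an expected payoff that is $-\infty$ or undefined. The claim is a variant of the extension of Wald's identity by \citet{Robbins1966}.

Draw valuations for all batches $r\ge1$, including any beyond $N$. Choose $L\ge0$ so large that the i.i.d.\ variables $\Delta_r=\sum_{j\in J_r}(u_j-L)^+-c_d$ have a negative mean $-\mu$, and let $\Sigma_n=\Delta_1+\dots+\Delta_n$. With $R$ the number of discoveries,
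\[
u^*-K\le L+\sum_{j\in J_0}(u_j-L)^++\Sigma_R,
\]
so $\E\Sigma_R^-<\infty$.

The event $\{R>n\}$ is determined by $N$, the consumer's randomization and the valuations in $J_0,\dots,J_n$. The variable $\sup_{k\ge0}(\Sigma_{n+k}-\Sigma_n)$ is independent of these and is finite by the strong law. Its distribution does not depend on $n$, so there is a constant $b\ge0$ that bounds it with probability at least $1/2$. When this bound holds and $R>n$, we have $\Sigma_n^-\le\Sigma_R^-+b$. Hence $\E[\Sigma_n^-;R>n]\le2(\E\Sigma_R^-+b)$. Wald's identity for the bounded stopping time $\min\{R,n\}$ gives
\[
\mu\,\E\min\{R,n\}=-\E\Sigma_{\min\{R,n\}}\le\E\Sigma_R^-+\E[\Sigma_n^-;R>n]\le3\,\E\Sigma_R^-+2b.
\]
Letting $n\to\infty$ yields $\E R<\infty$, and so $\E K<\infty$.

\end{document}
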